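\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ty}{\mathbf{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Speh}{Speh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
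\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\title[Higher weight on $GL(n)$]{Higher weight on $GL(n)$:\\ The exact range of convergence of the spectral expansion.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much smoothness is needed for the spectral expansion on a congruence quotient of $SL(n,\R)$, with all $SO(n,\R)$-types present.
Each family of Eisenstein series or residual forms has an explicit critical Sobolev exponent. Above it the expansion converges absolutely, and at it the expansion of a compactly supported function can diverge, unless the family consists of characters.
For the whole non-cuspidal spectrum the exponent is $n(n-1)/2$.
This sharpens and extends Buttcane's expansion of smooth, compactly supported functions on $SL(3,\Z)\backslash SL(3,\R)$.
The main step is to find the exact order of magnitude of the spectral function of every family.
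We also prove the averaged local $L^2$-bound predicted by Jana and Kamber for all unitary Eisenstein series on $GL(n)$ over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}
Langlands \cite{Langlands} decomposed the $L^2$-space of an arithmetic quotient into integrals of Eisenstein series induced from the discrete spectra of the Levi subgroups. For $GL(n)$, M\oe glin and Waldspurger \cite{MW} described these discrete spectra in terms of cusp forms.
The outcome is an identity in $L^2$, whereas in applications one usually needs to evaluate it at a point.

For $SL(3,\Z)\bs SL(3,\R)$, Buttcane \cite[Theorem 1]{Buttcane} wrote out the expansion over all $SO(3,\R)$-types.
To a smooth, compactly supported $f$ he attaches an integral $f_0$ of minimal parabolic Eisenstein series, an integral $f_1$ of maximal parabolic Eisenstein series and a constant $f_2$, and he shows that $f-f_0-f_1-f_2$ is square-integrable and cuspidal.
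On general grounds, the Sobolev inequality gives absolute convergence of such expansions on $SL(n,\R)$ when $f$ has more than $(n^2-1)/2$ derivatives in $L^2$.
That argument makes no use of the fact that the Eisenstein series form a small part of the spectrum.

For a fixed $SO(n,\R)$-type, this fact underlies the Weyl laws of Miller \cite{Miller}, M\"uller \cite{Muller} and Lapid and M\"uller \cite{LM}.
For varying types, Lapid \cite{Lapid}, Chaudouard \cite{Chaudouard} and Boisseau \cite{Boisseau} have given polynomial bounds for the Eisenstein series.
The work closest to ours is that of Jana and Kamber \cite{JK}.
They predict that the squared local $L^2$-norm of a unitary Eisenstein series induced from $r$ blocks is bounded by the $(r-1)$-th power of the logarithm of its parameters.
On average over a unit ball of spectral parameters, they prove this when the inducing representations are cuspidal and pairwise distinct. For general inducing data they treat spherical vectors, with the exponent $n-1$.

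Our aim is to replace ``smooth and compactly supported'' by the optimal Sobolev condition, for every $n$, every congruence subgroup and each piece of the spectrum separately.
This requires matching upper and lower bounds.

In section \ref{sect:Mult}, we count the vectors from which the Eisenstein series are built.
In section \ref{sect:Eis}, we show that on a small cube of spectral parameters an Eisenstein series is very close to a space of functions of logarithmic dimension. Bessel's inequality then bounds its local $L^2$-norm, with no need for truncation or the Maass-Selberg relations.
In section \ref{sect:SpecFun}, we pass from local $L^2$-norms to values at a point by right translation. This idea is due to Bernstein and Reznikov \cite{BR}, and was applied to $SL(2)$ Eisenstein series in \cite{MZ}.
The lower bounds occupy sections \ref{sect:Res} and \ref{sect:Cont}. For residual forms they come from an exact mean value formula, which prevents any escape of mass. For the continuous spectrum they come from the spacing of rational flags.
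Section \ref{sect:Exp} draws the conclusions.

We now state the results; the normalizations are in section \ref{sect:Back}.
For $n\ge2$ and an open subgroup $J\subset GL(n,\widehat{\Z})$, put
\[ X=GL(n,\Q)\bs GL(n,\A)^1, \qquad X_J=X/J. \]
For maximal $J$ this is $SL(n,\Z)\bs SL(n,\R)$. For any congruence subgroup $\Gamma\subset SL(n,\Z)$, the space $\Gamma\bs SL(n,\R)$ is a connected component of some $X_J$.
Let $\Delta$ be the left-invariant Laplacian of $SL(n,\R)$, and let $H^s(X_J)$ be the domain of $(1+\Delta)^{s/2}$ in $L^2(X_J)$.

The pieces of the spectrum are indexed by \emph{types}. These are the unordered lists $\ty=\{(m_1,d_1),\ldots,(m_r,d_r)\}$ of pairs of positive integers with $\sum m_id_i=n$.
The Eisenstein series $E(g,\varphi,\lambda)$ of type $\ty$ are induced from $\bigotimes_i\Speh(\sigma_i,d_i)$, with $\sigma_i$ cuspidal on $GL(m_i)$.
We let $\varphi$ run over an orthonormal basis $\cB_\ty$ of the $J$-fixed inducing vectors, and write $\nu^2=\nu(\varphi,\lambda)^2$ for the eigenvalue of $\Delta$.
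When $r=1$ there is no parameter $\lambda$ and $E=\varphi$. The cusp forms have type $\{(n,1)\}$.
Let $w_\ty$ be the number of permutations of $1,\ldots,r$ which fix the list, and set
\begin{gather}
\label{eq:ft}
f_\ty(g)=\frac{1}{w_\ty}\sum_{\varphi\in\cB_\ty}\int_{\Re(\lambda)=0}\ip{f,E(\cdot,\varphi,\lambda)}E(g,\varphi,\lambda)\,d\lambda,\\
\label{eq:Dt}
D_\ty=\frac12\Bigl(n^2+\sum_{i=1}^r m_i(m_i+1-d_i^2)\Bigr)-1.
\end{gather}

\begin{thm}
\label{thm:Main}
Let $n\ge2$, and let $J$ and $\ty$ be arbitrary.
\begin{enumerate}
\item If $s>D_\ty/2$ and $f\in H^s(X_J)$, then \eqref{eq:ft} converges absolutely and uniformly on compact sets. On such a set, the terms with $\nu>T\ge2$ contribute
\[ \ll T^{D_\ty/2-s}(\log T)^{(r-1)/2}\norm{f}_{H^s}. \]
\item If $\ty\ne\{(1,n)\}$, then every neighborhood of every point $g\in X_J$ supports a function $f\in H^{D_\ty/2}(X_J)$ for which the truncations of \eqref{eq:ft} to $\nu\le T$ are unbounded at $g$.
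\item The expansions \eqref{eq:ft} of all the non-cuspidal types converge absolutely for every $f\in H^s(X_J)$ if and only if $s>n(n-1)/2$. In that case
\[ f-\sum_{\ty\ne\{(n,1)\}}f_\ty \]
is cuspidal and lies in $H^s(X_J)$.
\end{enumerate}
\end{thm}

The type excluded in (2) consists of finitely many characters of the determinant.
The exponents come from the size of the spectral function
\[ \cN_\ty(g,T)=\frac1{w_\ty}\sum_{\varphi\in\cB_\ty}\int_{\substack{\Re(\lambda)=0\\ \nu(\varphi,\lambda)\le T}}\abs{E(g,\varphi,\lambda)}^2d\lambda. \]

\begin{thm}
\label{thm:Weyl}
For every type $\ty$, uniformly for $g$ in a compact subset of $X_J$ and $T$ sufficiently large,
\[ \cN_\ty(g,T)\asymp T^{D_\ty}(\log T)^{r-1}. \]
\end{thm}

For $n=3$ and maximal $J$, collecting the vectors of each $SO(3,\R)$-type turns \eqref{eq:ft} into the traces of matrix-valued Eisenstein series used in \cite{Buttcane}. The two theorems then read as follows.
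\[ \begin{array}{llll}
\text{term} & \ty & \cN_\ty(g,T) & \text{exact range}\\ \hline
f_0 & \{(1,1),(1,1),(1,1)\} & T^5\log^2T & s>5/2\\
f_1,\text{ from cusp forms} & \{(2,1),(1,1)\} & T^6\log T & s>3\\
f_1,\text{ from the constant} & \{(1,2),(1,1)\} & T^3\log T & s>3/2\\
\text{cuspidal remainder} & \{(3,1)\} & T^8 & s>4
\end{array} \]
Each trace involves a single value of $\nu$, so this grouping does not enlarge the ranges.
Notice that for $3<s\le4$ the functions $f_0$ and $f_1$ are continuous, although $f$ need not be locally bounded.

The upper bound in Theorem \ref{thm:Weyl} rests on an estimate for a single inducing vector, which is also uniform in the level.
Here $\fc(\varphi)\ge2$ measures the archimedean parameters and the $O(n)$-type of $\varphi$; see \eqref{eq:size}.

\begin{thm}
\label{thm:Local}
Let $\varphi$ be a unit inducing vector of any type $\ty$. Suppose it lies in a single induced representation and a single $O(n)$-type, and is fixed by the principal congruence subgroup of level $q$. Then for compact $\Omega\subset X$ and $\Re(\lambda_0)=0$,
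\[ \int_{\substack{\Re(\lambda)=0\\ \abs{\lambda-\lambda_0}\le1}}\int_\Omega\abs{E(g,\varphi,\lambda)}^2dg\,d\lambda\ll_{n,\Omega}\bigl(\log(\fc(\varphi)+q+\abs{\lambda_0})\bigr)^{r-1}. \]
\end{thm}

This is the averaged form of the prediction \cite[(1.3)]{JK} for $GL(n)$ over $\Q$. By Theorem \ref{thm:Weyl} and the count \eqref{eq:BasisCount}, the exponent $r-1$ cannot be lowered for any type.
We do not prove the prediction for individual $\lambda$, and we do not obtain an asymptotic constant in Theorem \ref{thm:Weyl}.

\section{Background}
\label{sect:Back}
The letters $c$ and $C$ denote positive constants which may change from line to line.
Implied constants may depend on $n$ and on a fixed compact set $\Omega$. Except in section \ref{sect:Eis}, they may also depend on the level.

\subsection{Groups, spaces and measures}
Let $G=\{g\in GL(n,\R):\det g=\pm1\}$ and $K=O(n)$. Let $K(q)\subset GL(n,\widehat\Z)$ be the principal congruence subgroup, and put $\mathbf K=K\times K(1)$.
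A point $g\in X$ determines a unimodular lattice $\mathcal L_g$, which is $\Z^ng$ for $g\in G$.
By Mahler's criterion, the set $\Omega_\epsilon$ of those $g$ for which $\mathcal L_g$ has no nonzero vector shorter than $\epsilon$ is compact.

Let $P=MU$ be the group of block upper triangular matrices with blocks of sizes $n_1,\ldots,n_r$, and put
\[ \fa=\Bigl\{H\in\R^r:\sum H_i=0\Bigr\},\qquad \fa^*=\Bigl\{\lambda\in\R^r:\sum n_i\lambda_i=0\Bigr\}. \]
In the coordinates $\ell_j(H)=H_{j+1}+\cdots+H_r$, the pairing is
\begin{equation}
\label{eq:pairing}
\lambda(H)=\sum_i\lambda_iH_i=-\sum_{j<r}(\lambda_j-\lambda_{j+1})\ell_j(H).
\end{equation}
We use the dual measures $dH=\prod_{j<r}d\ell_j$ and $d\lambda=\prod_{j<r}d(\lambda_j-\lambda_{j+1})/2\pi i$.
The positive chamber $\fa^*_+$ is given by $\lambda_1>\cdots>\lambda_r$.

Let $a(H)\in G$ be the matrix whose $i$-th block is the scalar $e^{H_i/n_i}$.
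Every $g\in GL(n,\A)^1$ has the form $u\,m\,a(H)\,k$ with $u\in U(\A)$, $m\in\prod GL(n_i,\A)^1$ and $k\in\mathbf K$. We write $H=H(g)$, and
\begin{equation}
\label{eq:Iwasawa}
dg=e^{-2\rho(H)}\,du\,dm\,dH\,dk,\qquad 2\rho(H)=\sum_{i<j}(n_jH_i-n_iH_j).
\end{equation}
Here $U(\Q)\bs U(\A)$, $\Q^\times\bs\A^1$ and $\mathbf K$ have volume one. For the Borel subgroup \eqref{eq:Iwasawa} defines $dg$, and it then holds for every $P$.

For $g\in G$ and $\gamma\in GL(n,\Z)$, the number $e^{\ell_j(H(\gamma g))}$ is the length of the wedge product of the last $n_{j+1}+\cdots+n_r$ rows of $\gamma g$.
Hence each $\ell_j(H(\cdot))$ is bounded below on the preimage of a compact subset of $X$. Moreover, for bounded $g$ only finitely many cosets $P(\Q)\gamma$ have $H(\gamma g)$ in a given bounded set.

\subsection{Eisenstein series and the $L^2$-space}
All automorphic representations of $GL(m,\A)$ are taken to be trivial on the positive real scalars.
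By \cite{MW}, the discrete spectrum is the multiplicity-free sum of the representations $\Speh(\sigma,d)$. Here $\sigma$ is cuspidal, and $\Speh(\sigma,d)$ is the irreducible quotient of the representation induced from $\sigma\abs{\det}^{\frac{d-1}2}\otimes\cdots\otimes\sigma\abs{\det}^{\frac{1-d}2}$.

Fix an ordering of the type $\ty$, and let $n_i=m_id_i$ and $\pi=\bigotimes\pi_i$ with $\pi_i=\Speh(\sigma_i,d_i)$.
Let $\cA_\pi$ be the Hilbert space of functions $\varphi$ on $GL(n,\A)^1$ which are left-invariant by $U(\A)M(\Q)a(\fa)$ and for which $m\mapsto\varphi(mk)$ lies in $\pi$. Its norm is given by $\int\abs{\varphi(mk)}^2dm\,dk$.
The basis $\cB_\ty$ is a union over $\pi$ of orthonormal bases of $\cA_\pi^J$, each vector lying in a single $K$-type.
For $\mathbf K$-finite $\varphi\in\cA_\pi$, set
\[ E(g,\varphi,\lambda)=\sum_{\gamma\in P(\Q)\bs GL(n,\Q)}\varphi(\gamma g)\,e^{(\rho+\lambda)(H(\gamma g))}. \]
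We use three known facts. The first two are Langlands' theorem \cite{Langlands}; see \cite[Section 7]{Arthur}.

\smallskip\noindent
(E1) The series converges absolutely for $\Re(\lambda)\in\rho+\fa_+^*$. It continues meromorphically and is holomorphic on $i\fa^*$. For each permutation $w$ of the blocks, $E(g,\varphi,\lambda)=E(g,M(w,\lambda)\varphi,w\lambda)$.

\smallskip\noindent
(E2) There is a $G$-invariant orthogonal decomposition $L^2(X_J)=\bigoplus_\ty L^2_\ty$. The map $f\mapsto w_\ty^{-1/2}\ip{f,E(\cdot,\varphi,\lambda)}$ extends from compactly supported $f$ to a partial isometry into $L^2(\cB_\ty\times i\fa^*)$. Its initial space is $L^2_\ty$, and its final space is cut out by the functional equations.

\smallskip\noindent
(E3) There is a polynomial $\cP$, depending only on $n$ and $r$ and equal to a product of factors $\lambda_i-\lambda_j-k/2$ with $i<j$ and $1\le k\le n$, with the following property. For each $\mathbf K$-finite $\varphi$, the function $\cP(\lambda)E(g,\varphi,\lambda)$ is holomorphic near the closed tube $\Re(\lambda)\in\overline{\fa^*_+}$. It has polynomial growth in $\Im(\lambda)$ there when $g$ and $\Re(\lambda)$ are bounded.

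\smallskip
For (E3) see \cite[Section 4]{Boisseau}. The description of the poles, which occur only where two segments with the same $\sigma_i$ are linked, goes back to \cite{MW}. We need no uniformity in $\varphi$ in (E3).

The inner products in \eqref{eq:ft} are understood in the sense of (E2).
Taking the adjoint in (E2), we see that for any finitely many functions $h_\varphi\in L^2(i\fa^*)$, the wave packet below lies in $L^2_\ty$ and satisfies
\begin{equation}
\label{eq:Bessel}
\Bigl\|\sum_{\varphi\in\cB_\ty}\int_{i\fa^*}h_\varphi(\lambda)E(\cdot,\varphi,\lambda)\,d\lambda\Bigr\|^2\le w_\ty\sum_\varphi\norm{h_\varphi}^2.
\end{equation}
Let $\Pi_\ty$ be the projection onto $L^2_\ty$, and $\Pi_{\ty,T}$ the projection onto its part where $\Delta\le T^2$.
The truncation of \eqref{eq:ft} to $\nu\le T$ is $\Pi_{\ty,T}f$, and by (E2),
\begin{equation}
\label{eq:Extremal}
\cN_\ty(g,T)=\sup\bigl\{\abs{f(g)}^2:f=\Pi_{\ty,T}f,\ \norm f\le1\bigr\}.
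\end{equation}

\subsection{Sobolev norms}
We take $\Delta=-\sum Y_j^2$, where the $Y_j$ form an orthonormal basis of $\mathfrak{sl}(n,\R)$ for $\Tr(YY^T)$.
In any unitary representation, an element $Y$ of degree $k$ in the enveloping algebra satisfies $\norm{Yf}\ll_Y\|(1+\Delta)^{k/2}f\|$; see \cite{Nelson}.
By this and interpolation, right translations from a compact subset of $G$ are uniformly bounded on each $H^s$. Multiplication by a smooth, compactly supported function is also bounded.

We say that a function $f$, depending on a parameter $T\ge2$, has \emph{frequency $T$} if $\norm f_{H^k}\ll_kT^k$ for all integers $k\ge0$.
This property is preserved by $\Pi_\ty$ and by bounded right translations.

Let $B_T$ be the ball of radius $1/T$ about the identity of $G$, and let $k=n^2$. The interior estimate for the elliptic operator $\Delta^k$, rescaled, gives for smooth $f$ and $T\ge1$
\begin{equation}
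\label{eq:Elliptic}
\abs{f(g)}\ll T^{n^2-1}\int_{B_T}\bigl(\abs{f(gh)}+T^{-2k}|\Delta^kf(gh)|\bigr)\,dh.
\end{equation}

Write $\mu_\sigma\in\C^m$ for the infinitesimal character of $\sigma_\infty$, and $\norm\tau^2$ for the Casimir eigenvalue of a $K$-type $\tau$. For $\varphi\in\cA_\pi$ of $K$-type $\tau$, put
\begin{equation}
\label{eq:size}
\fc(\varphi)=2+\norm\tau+\sum_i\norm{\mu_{\sigma_i}}.
\end{equation}
The operator $\Delta$ is a linear combination of the Casimir operators of $G$ and $K$. So for all complex $\lambda$ it acts on $E(\cdot,\varphi,\lambda)$ by a scalar $O((\fc(\varphi)+\abs\lambda)^2)$.
For imaginary $\lambda$, apply the inequality of \cite{Nelson} in the induced representation to the Casimir operator of $K$ and to generators of the center of the enveloping algebra.
It shows that $\norm\tau$ and the infinitesimal character are $O(1+\nu)$.
The entries of that character are those of the $\mu_{\sigma_i}$, shifted by $\lambda_i+O(1)$, and the entries of each $\mu_{\sigma_i}$ sum to zero. Hence
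\begin{equation}
\label{eq:nu}
1+\nu(\varphi,\lambda)\asymp\fc(\varphi)+\abs\lambda,\qquad\lambda\in i\fa^*.
\end{equation}

\subsection{Functions on tube domains}
Suppose $\Phi$ is holomorphic near the tube over a compact convex polytope in $\fa^*$, and decays rapidly in that tube.
The integral $\widehat\Phi(H)=\int_{\Re(\lambda)=x}\Phi(\lambda)e^{\lambda(H)}d\lambda$ does not depend on the point $x$ of the polytope.
If $x$ is at distance at least $c$ from the boundary, then for each $H$ some vertex $v$ has $v(H)\le x(H)-c\abs H$.
Estimating $\widehat\Phi(H)$ at this vertex and applying Fourier inversion at $x$, we get
\begin{equation}
\label{eq:Convex}
\sup_{\Re(\lambda)=x}\abs{\Phi(\lambda)}\ll_c\max_{v\text{ a vertex}}\int_{\Re(\lambda)=v}\abs{\Phi(\lambda)}\,d\lambda.
\end{equation}
To produce the decay we will multiply by a Gaussian $e^{(\lambda-\lambda')^2}$, where $\lambda'\in i\fa^*$ and $\lambda^2=\sum\lambda_i^2$.

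\section{The multiplicities}
\label{sect:Mult}

\subsection{$K$-types}
For a unitary representation $\xi$ of a closed subgroup $L\subset K$, let $\xi_T$ be the subspace on which the Casimir operator of $L$ is at most $T^2$. For $T\ge1$ we have
\begin{equation}
\label{eq:CompactInd}
\dim(\Ind_L^K\xi)_T\ll T^{\dim K/L}\dim\xi_T\ll\dim(\Ind_L^K\xi)_{CT},
\end{equation}
with constants independent of $\xi$.
Indeed, on sections of the homogeneous bundle over $L\bs K$, the Casimir operator of $K$ is the sum of the connection Laplacian and the Casimir operator of $L$. So only $\xi_T$ contributes on the left.
The heat trace of a connection Laplacian is at most the rank times the scalar heat trace \cite{HSU}, and at time $T^{-2}$ this gives the first inequality.
For the second, place $\gg T^{\dim K/L}$ disjoint balls of radius $c/T$ in $L\bs K$, with centers $Lk_j$. On them take the sections
\[ l\exp(Y)k_j\mapsto\beta(TY)\,\xi(l)v,\qquad Y\perp\operatorname{Lie}(L),\quad v\in\xi_T, \]
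where $\beta$ is a fixed bump function. The Rayleigh quotient is $O(T^2)$ on their span, and the min-max principle applies.

Now let $\sigma$ be cuspidal on $GL(m)$. Then $\sigma_\infty$ is induced from representations $\omega\abs{\det}^x$ with $\abs x<\frac12$, where $\omega$ is a unitary character of $GL(1,\R)$ or a discrete series representation of $GL(2,\R)$.
The archimedean component of $\Speh(\sigma,d)$ is fully induced from the corresponding $\Speh(\omega,d)\abs{\det}^x$; see \cite[Chapter I]{MW} and \cite[Section 3]{MS}.

If $\omega$ is a character, so is $\Speh(\omega,d)$.
If $\omega$ has minimal weight $k\ge2$, the $O(2d)$-types of $\Speh(\omega,d)$ have highest weights
\[ (k+2a_1,\ldots,k+2a_d),\qquad a_1\ge\cdots\ge a_d\ge0,\quad a_i\in\Z, \]
each occurring once \cite{Speh,HL}.
By Weyl's formula their dimensions are $\asymp\prod_{i<j}(l_i^2-l_j^2)$, with $l_i=k+2a_i+d-i$.
So the types with $\norm\tau\le T$ have total dimension $O(T^{d^2})$.
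If $k\ll T$, those with $a_d$ and all $a_i-a_{i+1}$ of size $\asymp T$ have total dimension $\gg T^{d^2}$.

Apply \eqref{eq:CompactInd} with $L$ the product of the orthogonal groups of all these blocks. A block has size $ed_i$ with $e\in\{1,2\}$, and the resulting exponent of $T$ is
\[ \frac12\Bigl(n^2-\sum_{\text{blocks}}e^2d_i^2\Bigr)+\sum_{\text{blocks}}(e-1)d_i^2=\frac12\Bigl(n^2-\sum_im_id_i^2\Bigr)=:b_\ty. \]
At the finite places, the $K(q)$-fixed subspace has dimension $O_q(1)$, by Bernstein's uniform admissibility theorem \cite{Bernstein}. This gives
\begin{prop}
\label{prop:Ktypes}
In $\cA_\pi^{K(q)}$, the $K$-types with $\norm\tau\le T$ span a space of dimension $O(T^{b_\ty})$, uniformly in $\pi$. If $\cA_\pi^{K(q)}\ne0$ and all $\norm{\mu_{\sigma_i}}\le T$, then those with $\norm\tau\le CT$ span a space of dimension $\gg T^{b_\ty}$.
\end{prop}

\subsection{Cusp forms}
We need a version of Donnelly's bound \cite{Donnelly} which covers all $K$-types at once.

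\begin{prop}
\label{prop:CuspCount}
For $T\ge2$, there are $O(T^{m(m+1)/2-1})$ cuspidal representations $\sigma$ of $GL(m)$ with a $K(q)$-fixed vector and $\norm{\mu_\sigma}\le T$.
\end{prop}
\begin{proof}
The case $m=1$ is clear, so we work on $X_{K(q)}$ with $n=m\ge2$.
Let $V$ be the span of the cusp forms with $\nu\le T$.
By Proposition \ref{prop:Ktypes} and \eqref{eq:nu}, each $\sigma$ supplies $\gg T^{m(m-1)/2}$ independent forms with $\nu\ll T$. So it suffices to show that $\dim V\ll T^{m^2-1}$.

The space $X_{K(q)}$ is covered, with bounded multiplicity, by finitely many copies of a Siegel set. This consists of the points $x=uak$, where $u$ lies in a bounded fundamental domain for the unipotent matrices of level $q$, $a=\diag(a_1,\ldots,a_m)$, and $y_j=a_j/a_{j+1}\ge\frac12$.

Let $U_j$ be the unipotent radical of the parabolic subgroup with blocks $(j,m-j)$.
A form $\phi\in V$ has mean zero on each torus $U_j(q\Z)\bs U_j(\R)x$, and $\Ad(x^{-1})$ has norm $O(1/y_j)$ on the Lie algebra of $U_j$.
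The Poincar\'e inequality on these tori gives
\[ \int_{y_j\ge Y}\abs\phi^2\ll Y^{-2}\ip{\Delta\phi,\phi}\le (T/Y)^2\norm\phi^2. \]
Thus half of the mass of $\phi$ lies in the region where all $y_j\le CT$.

The multiplicity of the map $B_T\to xB_T$ is at most the number of $\gamma\in GL(m,\Z)$ with $x^{-1}(\gamma-1)x\ll1/T$.
For such $\gamma$, the $(i,l)$ entry of $u^{-1}(\gamma-1)u$ is $O(a_i/(a_lT))$.
Choosing the entries of $\gamma$ in order of increasing $l-i$, we find $O(\prod_{i<l}(1+a_i/(a_lT)))$ possibilities.
Apply \eqref{eq:Elliptic} and Cauchy-Schwarz to all unit vectors of $V$. It follows that an orthonormal basis of $V$ satisfies
\[ \sum_\phi\abs{\phi(x)}^2\ll T^{m^2-1}\prod_{i<l}\Bigl(1+\frac{a_i}{a_lT}\Bigr). \]
The Haar measure has density $\prod_{i<l}a_l/a_i$. After multiplying by it, the factors with $l>i+1$ are bounded, so
\[ \dim V\ll T^{m^2-1}\prod_{j<m}\int_{1/2}^{CT}\Bigl(\frac1{y_j}+\frac1T\Bigr)\frac{dy_j}{y_j}\ll T^{m^2-1}.\qedhere \]
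\end{proof}

If $\cA_\pi^{K(q)}\ne0$, then each $\sigma_i$ has a vector of level $q$. This is because $\cA_\pi$ is a quotient of a representation induced from twists of the $\sigma_i$, and $K(q)$ is normal in $K(1)$.
Since
\[ D_\ty=b_\ty+\sum_i\Bigl(\frac{m_i(m_i+1)}2-1\Bigr)+r-1, \]
the two propositions give
\begin{equation}
\label{eq:BasisCount}
\#\{\varphi\in\cB_\ty:\fc(\varphi)\le T\}\ll T^{D_\ty-(r-1)}.
\end{equation}

\section{The Eisenstein series}
\label{sect:Eis}
In this section $r\ge2$, the vector $\varphi$ is as in Theorem \ref{thm:Local}, $g\in\Omega$, and $T\ge\fc(\varphi)+q$.
No constant depends on $\varphi$ or $q$.

\subsection{Absolute convergence}
Since $[K(1):K(q)]\le T^{n^2}$, the estimate \eqref{eq:Elliptic} on the ball $B_1$ shows that any smooth $K(q)$-invariant $f$ satisfies
\begin{equation}
\label{eq:EllipticQ}
\abs{f(g)}\ll T^{C}\int_{\Omega'}\bigl(\abs f+|\Delta^{n^2}f|\bigr),
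\end{equation}
where $\Omega'\subset X$ is a fixed compact set.

Fix $x\in\rho+\fa^*_+$. For $\Re(\lambda)=x$, unfolding with \eqref{eq:Iwasawa} gives
\[ \int_{\Omega'}\abs{E(g,\varphi,\lambda)}\,dg\le\int_{\text{all }\ell_j(H)\ge-C}e^{(x-\rho)(H)}dH\int\abs{\varphi(mk)}\,dm\,dk\ll_x1. \]
Here the first integral converges by \eqref{eq:pairing}, and the second is bounded by Cauchy-Schwarz. By \eqref{eq:EllipticQ},
\begin{equation}
\label{eq:FarBound}
E(g,\varphi,\lambda)\ll_x(T+\abs\lambda)^C,\qquad\Re(\lambda)=x\in\rho+\fa_+^*.
\end{equation}

\subsection{The positive chamber}
For $\lambda'\in i\fa^*$, let $\Phi(\lambda)=\cP(\lambda)e^{(\lambda-\lambda')^2}E(g,\varphi,\lambda)$.
Consider a wave packet $f=\int h(\lambda)E(\cdot,\varphi,\lambda)d\lambda$, with $h$ compactly supported and $\abs h\le|\cP(\lambda)e^{(\lambda-\lambda')^2}|$.
By \eqref{eq:Bessel}, both $f$ and $\Delta^{n^2}f$ have norm $O((T+\abs{\lambda'})^C)$.
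Apply \eqref{eq:EllipticQ} and choose the phase of $h$ to cancel that of $E(g,\varphi,\lambda)$. This gives
\[ \int_{i\fa^*}\abs{\Phi(\lambda)}\,d\lambda\ll(T+\abs{\lambda'})^C. \]
Any $x\in\fa^*_+$ is interior to a polytope whose vertices are $0$ and some points of $\rho+\fa_+^*$.
By (E3) we may use \eqref{eq:Convex} on this polytope, with \eqref{eq:FarBound} at the nonzero vertices. Evaluating at $\lambda=x+\lambda'$, we obtain
\begin{equation}
\label{eq:ChamberBound}
\cP(\lambda)E(g,\varphi,\lambda)\ll_x(T+\abs\lambda)^C,\qquad\Re(\lambda)=x\in\fa^*_+.
\end{equation}

\subsection{Functional equations}
We carry this bound to the other chambers. The arithmetic inputs are of the kind used in \cite{Lapid,Chaudouard,FLM}, but we need a tube of fixed width, so we must clear the poles coming from zeros of $L$-functions.

Write $\Lambda=L_\infty L$ for the completed Rankin-Selberg $L$-function. In Shahidi's normalization \cite[Section 2]{MS},
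\begin{gather*}
M(w,\lambda)=R(w,\lambda)\prod_{\substack{i<j\\ w(i)>w(j)}}n_{ij}(\lambda_i-\lambda_j),\\
n_{ij}(s)=\frac{\Lambda(s,\pi_i\times\tilde\pi_j)}{\epsilon(s,\pi_i\times\tilde\pi_j)\Lambda(1+s,\pi_i\times\tilde\pi_j)}.
\end{gather*}
At each place $v$, the operator $R(w,\lambda)$ is a product of at most $r^2$ rank-one operators $R_v(s)$, with $s=\lambda_i-\lambda_j$.
These are unitary for $\Re(s)=0$. At primes $p\nmid q$ they send the spherical vector to the spherical vector. We also have the following.

\smallskip\noindent
(R1) There is $\delta\in(0,\frac15]$, depending only on $n$, such that $R_v(s)$ is holomorphic for $\abs{\Re(s)}<2\delta$, and such that every factor $\Gamma_\R(z+\mu)$ of $L_\infty(z,\sigma_i\times\tilde\sigma_j)$ has $\Re(\mu)\ge-1+2\delta$. See \cite[Sections 3 and 4]{MS}.

\smallskip\noindent
(R2) On the $K$-type $\tau$, the operator $R_\infty(s)$ is rational. It has a denominator $\prod_{j\le C}\prod_{k\le C(1+\norm\tau)}(s-s_j+ck)$, where $s_j\in\C$ and $c,C$ depend only on the block sizes. See \cite[Proposition A.2]{MS} and \cite[Section 5]{FLM}.

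\smallskip\noindent
(R3) If $p^k\parallel q$, the matrix coefficients of $R_p(s)$ on vectors of level $q$ are rational in $p^{-s}$, of degree at most $Ck$. The conductor $\mathfrak q$ of $\sigma_i\times\tilde\sigma_j$ is at most $q^C$. See \cite[Section 5]{FLM}.

\subsubsection{The normalized operators}
Let $\abs{\Re(s)}\le\delta$, and let $F(s)$ be a matrix coefficient of $R_\infty(s)$ between unit vectors of type $\tau$. Then $\abs F\le1$ on the imaginary axis.
Let $z$ run over the poles of $F$, with multiplicity, on the same side of the axis as $s$. They satisfy $\abs{\Re(z)}\ge2\delta$. The maximum principle and (R2) give
\[ \abs{F(s)}\le\prod_z\abs{\frac{s+\bar z}{s-z}}\le\prod_z\Bigl(1+\frac{4\delta}{\abs{\Re(z)}}\Bigr)\ll(1+\norm\tau)^C. \]
At a prime $p\mid q$ we argue in the same way with the variable $y=p^{\pm s}$, where the sign is chosen so that $p^{-\delta}\le\abs y\le1$.
There are at most $Ck$ poles $z$ in the unit disc. Each has $\abs z\le p^{-2\delta}$, and so contributes a factor $\abs{1-\bar zy}/\abs{y-z}\le p^C$.
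Multiplying over the places, we get
\begin{equation}
\label{eq:RBound}
\norm{R(w,\lambda)\varphi}\ll T^C\quad\text{on}\quad\mathcal T=\{\lambda:\abs{\Re(\lambda_i-\lambda_j)}\le\delta\text{ for all }i,j\}.
\end{equation}

\subsubsection{The scalar factors}
Let $a$ run from $\frac12\abs{d_i-d_j}$ to $\frac12(d_i+d_j)-1$ in steps of one. Then
\[ \Lambda(s,\pi_i\times\tilde\pi_j)=\prod_a\prod_{b=-a}^a\Lambda(s+b,\sigma_i\times\tilde\sigma_j), \]
and likewise for the $\epsilon$-factor. The quotient defining $n_{ij}$ telescopes, and the functional equation gives, up to a constant of modulus one,
\begin{equation}
\label{eq:nij}
n_{ij}(s)=\prod_a\mathfrak q^{2as}\,\frac{\Lambda(1+a-s,\tilde\sigma_i\times\sigma_j)}{\Lambda(1+a+s,\sigma_i\times\tilde\sigma_j)}.
\end{equation}
For $\abs{\Re(s)}\le\delta$, the archimedean part is holomorphic by (R1). In modulus it is a product of terms $\abs{\Gamma_\R(z-\Re(s))/\Gamma_\R(z+\Re(s))}$ with $\Re(z)\ge2\delta$ and $z\ll T+\abs s$. By Stirling's formula it is $O((T+\abs s)^C)$.

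Let $L_{ij}(z)=L(z,\sigma_i\times\tilde\sigma_j)$, multiplied by $\frac{z-1}{z+1}$ if $\sigma_i=\sigma_j$. This function is holomorphic for $\Re(z)\ge\frac12$, and
\begin{equation}
\label{eq:LBounds}
L_{ij}(z)\ll(T+\abs z)^C\ \ (\Re(z)\ge\tfrac12),\qquad \abs{L_{ij}(z)}\gg(T+\abs z)^{-C}\ \ (\Re(z)\ge1).
\end{equation}
The first estimate is the convexity bound. The second is due to Brumley \cite{Brumley}, \cite[Appendix]{Lapid}; very near a pole it follows from his lower bound for the residue together with the first estimate.
Define
\[ Q(\lambda)=\prod_{i<j}\prod_aL_{ij}(1+a+\lambda_i-\lambda_j). \]
Multiply the finite part of the $a$-th quotient in \eqref{eq:nij} by $L_{ij}(1+a+s)$. The result is $L_{ji}(1+a-s)$, with an extra factor $\frac{(a+s)(a+2-s)}{(a-s)(a+2+s)}$ if $\sigma_i=\sigma_j$. That factor is holomorphic and bounded for $\abs{\Re(s)}\le\delta$, even when $a=0$.
With \eqref{eq:RBound}, we conclude that $Q(\lambda)M(w,\lambda)\varphi$ is holomorphic on $\mathcal T$, with norm $O((T+\abs\lambda)^C)$.
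It takes values in a finite-dimensional space of vectors having the same level and the same $\fc$ as $\varphi$.

Given $\lambda\in\mathcal T$, choose $w$ so that $\Re(w\lambda)$ is in the closed positive chamber. Since $\delta\le\frac15$, we have $\abs{\cP(w\lambda)}\gg1$.
By (E1) and (E3), the function $Q(\lambda)E(g,\varphi,\lambda)$ is therefore holomorphic and of polynomial growth on all of $\mathcal T$.
By \eqref{eq:ChamberBound}, it is $O_x((T+\abs\lambda)^C)$ on each plane $\Re(\lambda)=x$ in $\mathcal T$ for which the $x_i$ are distinct.
Now multiply by a Gaussian and apply \eqref{eq:Convex} to a small simplex around $0$ with vertices of this kind. We obtain
\begin{prop}
\label{prop:Tube}
There is $c_0>0$, depending only on $n$, such that $Q(\lambda)E(g,\varphi,\lambda)$ is holomorphic and $O((T+\abs\lambda)^C)$ in the region where $\abs{\Re(\lambda_j-\lambda_{j+1})}\le2c_0$ for all $j$.
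\end{prop}

\subsection{Local $L^2$-norms}
Use the coordinates $z_j=\lambda_j-\lambda_{j+1}$. By a \emph{cell} we mean a cube $I\subset i\fa^*$ of side $2c_0$ in these coordinates.
Let $\lambda_0$ be its center, suppose also that $T\ge\abs{\lambda_0}$, and let $A>0$.

Expand $QE$ in a Taylor series at $\lambda_0$, and keep the terms of degree less than $k$ in each $z_j$.
By Proposition \ref{prop:Tube} and Cauchy's estimates, the error on $I$ is $O(T^C2^{-k})$.
By \eqref{eq:LBounds}, we have $\abs Q\gg T^{-C}$ on $I$.
So for a suitable $k\ll_A\log T$, the function $\lambda\mapsto E(g,\varphi,\lambda)$ lies within $O(T^{-A})$ of the space
\[ \{F/Q: F\text{ a polynomial of degree}<k\text{ in each }z_j\}\subset L^2(I). \]
This space has dimension $k^{r-1}$, and \emph{it does not depend on $g$}.
Let $h_1,h_2,\ldots$ be the complex conjugates of an orthonormal basis of it. The theorem of Pythagoras now gives
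\begin{prop}
\label{prop:LowRank}
There are $O_A((\log T)^{r-1})$ orthonormal functions $h_l\in L^2(I)$ such that the wave packets $e_l=\int_Ih_l(\lambda)E(\cdot,\varphi,\lambda)\,d\lambda$ satisfy
\[ \int_I\abs{E(g,\varphi,\lambda)}^2d\lambda=\sum_l\abs{e_l(g)}^2+O_A(T^{-A}),\qquad g\in\Omega. \]
\end{prop}
By \eqref{eq:Bessel}, each $\norm{e_l}^2\le w_\ty$.
Integrating over $\Omega$ and covering the unit ball by $O(1)$ cells proves Theorem \ref{thm:Local}.
For $r=1$ the theorem is trivial, and so is the proposition, with $e_1=\varphi$.

\section{The spectral function}
\label{sect:SpecFun}
From now on $J$ is fixed, and we write $\cV_\ty(T)=T^{D_\ty}(\log T)^{r-1}$ for $T\ge2$.

\subsection{The upper bound}
By \eqref{eq:nu} and \eqref{eq:BasisCount}, the set of $(\varphi,\lambda)$ with $\nu\le T$ is covered by $O(T^{D_\ty})$ non-overlapping sets $\{\varphi\}\times I$, where $I$ is a cell. On each of them $\nu\le CT$.
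Apply Proposition \ref{prop:LowRank} to each, with $A=n^2$, and let $\mathcal E_T$ be the family of all the resulting wave packets.
They lie in the range of $\Pi_{\ty,CT}$, and they are the images of an orthonormal system under the bounded map in \eqref{eq:Bessel}. Moreover,
\begin{equation}
\label{eq:Family}
\#\mathcal E_T\ll\cV_\ty(T),\qquad\cN_\ty(g,T)\le\sum_{e\in\mathcal E_T}\abs{e(g)}^2+O(T^{-1})\quad(g\in\Omega).
\end{equation}
In particular,
\begin{equation}
\label{eq:Integrated}
\int_\Omega\cN_\ty(g,T)\,dg\ll\cV_\ty(T).
\end{equation}

Let $f\in L^2_\ty$ have frequency $T$, and let $A\ge1$. Split $f$ into the ranges $\nu\le AT$ and $2^{j-1}AT<\nu\le2^jAT$. The sum converges in $H^{n^2}$, hence pointwise, and \eqref{eq:Extremal} gives
\begin{equation}
\label{eq:Dyadic}
\abs{f(g)}\ll\cN_\ty(g,AT)^{1/2}+\sum_{j\ge1}(2^jA)^{-n^2}\cN_\ty(g,2^jAT)^{1/2}.
\end{equation}
For $h\in B_1$, apply this with $A=1$ to the translate $f(\cdot\,h^{-1})$ at the point $gh$, and average over $h$.
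By \eqref{eq:Integrated} and Cauchy-Schwarz, and since $D_\ty<n^2$,
\begin{equation}
\label{eq:SupBound}
\abs{f(g)}^2\ll\cV_\ty(T),\qquad g\in\Omega.
\end{equation}
By \eqref{eq:Extremal}, this is the upper bound of Theorem \ref{thm:Weyl}, valid for all $T\ge2$.

\subsection{Peak functions}
We call $f$ a \emph{peak function} of type $\ty$ at $g$ if it lies in $L^2_\ty$, has level one and frequency $T$, and satisfies $\abs{f(g)}^2\gg\cV_\ty(T)$.

Suppose that for each large $T$ there is a peak function at some point $g_T$ of a fixed compact set.
Since $G$ acts transitively on $X_{K(1)}$, bounded translations give peak functions at all points of any compact set, uniformly.
Insert these in \eqref{eq:Dyadic}. By the upper bound, the sum over $j$ is $O(A^{-1}\cV_\ty(T)^{1/2})$. So $\cN_\ty(g,AT)\gg\cV_\ty(T)$ for a suitable constant $A$, and for every $J$.
The lower bound of Theorem \ref{thm:Weyl} is thus reduced to
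\begin{prop}
\label{prop:Peak}
For every type and every large $T$, there is a peak function at some point of a fixed compact set.
\end{prop}
We prove this for the cuspidal type now, for the residual types in section \ref{sect:Res}, and for $r\ge2$ in section \ref{sect:Cont}. On $GL(1)$ the constant function serves as a peak function.

\subsection{The cuspidal type}
For the cuspidal type, $D_\ty=n^2-1$. For any other type, $\sum m_i(m_i+1-d_i^2)\le\sum m_i^2\le(n-1)^2+1$, so
\begin{equation}
\label{eq:Dmax}
D_\ty\le n^2-n,\quad\text{with equality for }\ty=\{(n-1,1),(1,1)\}.
\end{equation}
A bump function on $X_{K(1)}$ of radius $1/T$ and height $T^{(n^2-1)/2}$ has frequency $T$.
By \eqref{eq:SupBound} and \eqref{eq:Dmax}, its non-cuspidal projections are $o(T^{(n^2-1)/2})$ at the center. Its cuspidal projection is therefore a peak function.

Integrating the resulting lower bound for $\cN_\ty$, we find $\gg T^{m^2-1}$ orthonormal cusp forms of level one on $GL(m)$ with $\nu\le T$. By Proposition \ref{prop:Ktypes} and \eqref{eq:nu}, for large $T$,
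\begin{equation}
\label{eq:CuspLower}
\#\{\sigma\text{ of level one on }GL(m):\norm{\mu_\sigma}\le T\}\gg T^{m(m+1)/2-1}.
\end{equation}

\section{The residual spectrum}
\label{sect:Res}
Let $\ty=\{(m,d)\}$ with $d\ge2$.
By \eqref{eq:CuspLower} and Proposition \ref{prop:Ktypes}, there are $\gg T^{D_\ty}$ basis vectors of level one with $\nu\le T$.
We must show that their mass does not escape into the cusp. In fact every residual form satisfies Siegel's mean value formula exactly.

\begin{prop}
\label{prop:Siegel}
Let $d\ge2$, and let $\phi\in\Speh(\sigma,d)$ be $\mathbf K$-finite with $\norm\phi=1$. Then for all $R>0$,
\[ Z(R):=\int_X\abs{\phi(g)}^2\,\#\{v\in\mathcal L_g:0<\abs v\le R\}\,dg=\vol\{v\in\R^n:\abs v\le R\}. \]
\end{prop}
\begin{proof}
We use the mirabolic unfolding of Piatetski-Shapiro and Shalika. All integrands are non-negative, so no question of convergence arises in the unfolding.

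Let $\Psi_R$ be the characteristic function of the product of the ball of radius $R$ and $\widehat\Z^n$.
For $1\le k\le n$, let $P_k$ be the group of matrices $\left(\begin{smallmatrix}h&*\\ &u\end{smallmatrix}\right)$ with $h\in GL(n-k)$ and $u$ upper triangular unipotent of size $k$. Let $V_k$ be its unipotent radical.
The group $P_1$ is the stabilizer of $e_n=(0,\ldots,0,1)$, so
\[ Z(R)=\int_{P_1(\Q)\bs GL(n,\A)^1}\abs{\phi(g)}^2\,\Psi_R(e_ng)\,dg. \]
Fix a nontrivial character $\psi$ of $\Q\bs\A$, and put
\[ \phi_k(g)=\int_{V_k(\Q)\bs V_k(\A)}\phi(vg)\,\overline{\psi\Bigl(\sum_{n-k<i<n}v_{i,i+1}\Bigr)}\,dv. \]
For $k<n$, define $\phi'_k$ in the same way, but with the term $i=n-k$ included. Put $\phi_0'=\phi$, and note that $\phi'_{n-1}=\phi_n$.

Let $C_k$ be the abelian group of unipotent matrices supported in column $n-k+1$. The group $GL(n-k,\Q)$ permutes the nontrivial characters of $C_k(\Q)\bs C_k(\A)$ transitively. So for $k<n$, Parseval's identity reads
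\[ \int_{C_k(\Q)\bs C_k(\A)}|\phi'_{k-1}(ug)|^2du=\abs{\phi_k(g)}^2+\sum_{\gamma\in P_{k+1}(\Q)\bs P_k(\Q)}\abs{\phi_k'(\gamma g)}^2. \]
Applying this repeatedly, we get
\[ Z(R)=\sum_{k=1}^n\int_{P_k(\Q)\bs GL(n,\A)^1}\abs{\phi_k(g)}^2\,\Psi_R(e_ng)\,dg. \]

The function $\phi_k$ is the $GL(k)$ Whittaker coefficient of the constant term of $\phi$ along the parabolic subgroup with blocks $(n-k,k)$.
That constant term vanishes unless $k=jm$. In that case, after division by $e^{\rho(H)}$, it lies in
\[ \Speh(\sigma,d-j)\abs{\det}^{-j/2}\otimes\Speh(\sigma,j)\abs{\det}^{(d-j)/2}. \]
Also, $\Speh(\sigma,j)$ has no Whittaker coefficient for $j\ge2$. For these facts see \cite{MW,JL}.
So only $k=m$ survives.

In that term, use Iwasawa coordinates with Levi component $\diag(h',h)$. Since $\abs{\det h'}=\abs{\det h}^{-1}$, the twists contribute $\abs{\det h}^d$. The integrals over $\mathbf K$ and over $h'$ give inner products of square-integrable forms.
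By $\mathbf K$-finiteness, $Z(R)$ is then a finite linear combination, with coefficients independent of $R$, of integrals
\[ \int_{N_m(\A)\bs GL(m,\A)}W(h)\overline{W'(h)}\,\Psi_R\bigl((0,e_mh)\bigr)\abs{\det h}^d\,dh. \]
Here $N_m$ is the upper triangular unipotent group, and $W,W'$ are Whittaker functions of $\sigma$.
These Rankin-Selberg integrals converge absolutely because $d>1$ \cite{JS}.
Scaling $h$ by the real number $R$ shows that they are proportional to $R^{md}$. Hence $Z(R)=Z(1)R^n<\infty$.

Finally, let $R\to\infty$. For each lattice, $R^{-n}$ times the number of its points in the ball of radius $R$ tends to the volume of the unit ball.
Covering by balls of radius $\frac12$ shows that this ratio is dominated by a constant times the number of lattice points in the unit ball. That number is integrable against $\abs\phi^2$, since $Z(1)<\infty$.
Dominated convergence now identifies $Z(1)$.
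\end{proof}

Taking $R=\epsilon$ small in terms of $n$, we see that every basis vector has half of its mass in $\Omega_\epsilon$.
So at level one $\int_{\Omega_\epsilon}\cN_\ty(g,T)\,dg\gg T^{D_\ty}$, and \eqref{eq:Extremal} provides a peak function at some point of $\Omega_\epsilon$.
This completes the proof of Proposition \ref{prop:Peak} for $r=1$ and every $n$.

\section{The continuous spectrum}
\label{sect:Cont}
Let $r\ge2$. We work at level one, so all functions may be viewed on $G$, and $\gamma$ runs over $P(\Z)\bs GL(n,\Z)$.
Let $M^1\subset G$ be the group of block diagonal matrices whose blocks have determinant $\pm1$.

\subsection{Incomplete Eisenstein series}
For a function $F$ on $U(\R)M(\Z)\bs G$ with bounded support in $H$, the sum $\theta F(g)=\sum_\gamma F(\gamma g)$ is locally finite.
Let $\cP(\partial)$ be the differential operator in $H$ which multiplies $e^{\lambda(H)}$ by $\cP(\lambda)$, and put $\mathcal D=e^{\rho(H)}\cP(\partial)e^{-\rho(H)}$.
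This operator comes from the left action of $a(\fa)$, so it commutes with right translations.

Suppose $F^0$ is a smooth, compactly supported function of $H$ with values in a finite sum of spaces $\cA_\pi^{K(1)}$ of type $\ty$, and let $F=\mathcal DF^0$. We claim that
\begin{equation}
\label{eq:Theta}
\theta F\in L^2_\ty,\qquad\norm{\theta F}^2\le w_\ty\norm F^2,
\end{equation}
where $\norm F$ is taken with respect to \eqref{eq:Iwasawa}.

If $F^0$ is $K$-finite, it is a finite sum of terms $\varphi\int h_\varphi(\lambda)e^{(\rho+\lambda)(H)}d\lambda$ with $h_\varphi$ of Paley-Wiener type.
Then $\theta F=\sum_\varphi\int\cP(\lambda)h_\varphi(\lambda)E(\cdot,\varphi,\lambda)\,d\lambda$, on a contour in the region of absolute convergence.
By (E3) the contour moves to $i\fa^*$ without residues, and \eqref{eq:Theta} follows from \eqref{eq:Bessel}.
In general, project onto finitely many $K$-types and pass to the limit. This is allowed because, for fixed support in $H$, the map $\theta$ is continuous from $L^2$ to $L^2_{\mathrm{loc}}$.

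\subsection{Rational flags}
Fix a compact set $\Omega_M\subset M^1$ with nonempty interior which is right-invariant by $M^1\cap K$.
Let $m\in\Omega_M$, and suppose all $\ell_j(H)\ge0$. We bound the average, over $u\in U(\Z)\bs U(\R)$, of the number of nonzero vectors of $\Z^nu\,m\,a(H)$ which are shorter than $\epsilon\le1$.

Let $v\in\Z^n$ have first nonzero block $v_j$. It can give such a vector only if the $i$-th block of $vu$ is $O(\epsilon e^{-H_i/n_i})$ for every $i\ge j$.
There are $O(\epsilon^{n_j}e^{-H_j})$ choices for $v_j$.
For $i>j$, the $i$-th block of $vu$ is uniformly distributed modulo $\Z^{n_i}$ as the block $u_{ji}$ varies.
Sum over $v_i$ and integrate over $u_{ji}$, for $i=r,r-1,\ldots,j+1$ in turn. The average is
\[ \ll\sum_{j=1}^r\prod_{i\ge j}\epsilon^{n_i}e^{-H_i}\le\epsilon\sum_{j=1}^re^{-\ell_{j-1}(H)}\ll\epsilon. \]
So for a fixed small $\epsilon$, the point $u\,m\,a(H)\,k$ lies in $\Omega_\epsilon$ for at least half of all $u$.

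For $g\in G$, write $\gamma g=u_\gamma m_\gamma a(H_\gamma)k_\gamma$.
Let $\mathcal S(g)$ be the set of cosets having a representative $\gamma$ with $m_\gamma\in\Omega_M$ and $0\le\ell_j(H_\gamma)\le\frac15\log T$ for all $j$. Put
\[ S(g)=\sum_{\gamma\in\mathcal S(g)}e^{2\rho(H_\gamma)}. \]
When we unfold $\int_{\Omega_\epsilon}S(g)\,dg$, the weight cancels the density in \eqref{eq:Iwasawa}. By the preceding paragraph the integral is $\gg(\log T)^{r-1}$.
Hence there is $g=g_T$, in a fixed compact subset of $G$, with
\begin{equation}
\label{eq:ManyFlags}
S(g)\gg(\log T)^{r-1}.
\end{equation}

These flags are well spaced. Suppose $\gamma$ and $\gamma'$ are distinct cosets, both with all $\ell_j\le\frac15\log T+1$.
Their flags differ in some subspace. The two Pl\"ucker vectors of that subspace are non-proportional integer vectors of length $O(T^{1/5})$, so the angle between their lines is $\gg T^{-2/5}$.
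Since $g$ is bounded, in the real flag variety we have
\begin{equation}
\label{eq:Spacing}
\operatorname{dist}\bigl(P(\R)k_\gamma,P(\R)k_{\gamma'}\bigr)\gg T^{-2/5}.
\end{equation}

\subsection{Construction of the peak function}
Let $D_M$ be the sum of the exponents \eqref{eq:Dt} of the types $\{(m_i,d_i)\}$ on the groups $GL(n_i)$. Then
\[ D_\ty=D_M+(r-1)+\dim U. \]
For each $\gamma\in\mathcal S(g)$, take a product of peak functions on the blocks, which exist by the case $r=1$. This gives a function $\kappa_\gamma$ on $M(\Z)\bs M^1$ of frequency $T$, with $\kappa_\gamma(m_\gamma)$ positive and $\gg T^{D_M/2}$. By \eqref{eq:Extremal} we may take it in a finite sum of representations $\pi$ of type $\ty$.

Let $\cP_0$ be the top-degree part of $\cP$. Fix $\eta\in C_c^\infty(\fa)$ with $\cP_0(\partial)\eta(0)=1$. Fix also a bump function $\beta$, with $\beta(0)=1$, on the Lie algebra of the opposite unipotent group $\overline U$.
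Define $F^0_\gamma$ on an open Bruhat cell by
\begin{multline*}
F_\gamma^0\bigl(u\,m\,a(H)\,\bar u\,k_\gamma\bigr)\\
=T^{\frac{r-1+\dim U}2-\deg\cP}\,e^{\rho(H)}\,\kappa_\gamma(m)\,\eta\bigl(T(H-H_\gamma)\bigr)\,\beta(T\log\bar u),
\end{multline*}
and by zero elsewhere.
The function $F_\gamma=\mathcal DF_\gamma^0$ is given by the same formula with $T^{-\deg\cP}\eta$ replaced by $T^{-\deg\cP}\cP(T\partial)\eta$. The latter tends to $\cP_0(\partial)\eta$ in $C_c^\infty(\fa)$.

In these coordinates the invariant measure is a constant times $e^{-2\rho(H)}dm\,dH\,d\bar u$, so $\norm{F_\gamma}\ll1$.
For $Y\in\mathfrak{sl}(n,\R)$, split $\Ad(\bar uk_\gamma)Y$ along $U$, $M^1$, $a(\fa)$ and $\overline U$. This expresses the right derivative $Y$ through derivatives in $m$, $H$ and $\bar u$, with smooth, uniformly bounded coefficients depending on $\bar u$. Each such derivative costs $O(T)$.
So $\norm{YF_\gamma}\ll_YT^{\deg Y}$ for all $Y$ in the enveloping algebra.

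Now set
\[ F=S(g)^{-1/2}\sum_{\gamma\in\mathcal S(g)}e^{\rho(H_\gamma)}F_\gamma,\qquad f=\theta F. \]
On the support of $F_\gamma$, the flag is within $O(1/T)$ of $P(\R)k_\gamma$, and the Iwasawa coordinate is within $O(1/T)$ of $H_\gamma$.
By \eqref{eq:Spacing}, for large $T$ the supports are disjoint, and $F_\gamma(\gamma'g)=0$ for every coset $\gamma'\ne\gamma$.

Disjointness gives $\norm{YF}\ll_Y T^{\deg Y}$. Since $Y$ commutes with $\theta$ and $\mathcal D$, it follows from \eqref{eq:Theta} that $f$ lies in $L^2_\ty$ and has frequency $T$. Moreover,
\[ f(g)=S(g)^{-1/2}\sum_{\gamma\in\mathcal S(g)}e^{\rho(H_\gamma)}F_\gamma(\gamma g),\qquad\text{so}\qquad\abs{f(g)}\gg T^{D_\ty/2}S(g)^{1/2}. \]
By \eqref{eq:ManyFlags}, $f$ is a peak function. This proves Proposition \ref{prop:Peak}, and with it Theorem \ref{thm:Weyl}.

\section{The spectral expansion}
\label{sect:Exp}

\subsection{Convergence}
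Let $s>D_\ty/2$. By Cauchy-Schwarz, (E2) and Theorem \ref{thm:Weyl}, the absolute values of the terms of \eqref{eq:ft} with $\nu>T$ contribute at most
\[ \norm f_{H^s}\Bigl(\sum_{j\ge0}(2^jT)^{-2s}\cN_\ty(g,2^{j+1}T)\Bigr)^{1/2}\ll\norm f_{H^s}\,T^{-s}\,\cV_\ty(T)^{1/2}. \]
The remaining terms contribute at most $\norm f\cN_\ty(g,T)^{1/2}$.
This proves Theorem \ref{thm:Main}(1). Since the truncations tend to $\Pi_\ty f$ in $L^2$, we also have $f_\ty=\Pi_\ty f$.

\subsection{Divergence}
Let $\ty\ne\{(1,n)\}$, so that $s=D_\ty/2>0$. Let $\mathcal U$ be a compact neighborhood of $g$.
Suppose that $\Pi_{\ty,T}f(g)$ is bounded in $T$ for every $f\in H^s$ supported in $\mathcal U$.
By the uniform boundedness principle, $\abs{\Pi_\ty f(g)}\ll\norm f_{H^s}$ for all smooth $f$ supported in $\mathcal U$.

Choose a ball $B$ about the identity of $G$ with $gBB^{-1}\subset\mathcal U$, and a nonzero smooth function $\chi$ supported in $gB$ with $0\le\chi\le1$.
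Since $\Pi_\ty$ commutes with right translations, we get
\[ \sup\abs{\chi\,\Pi_\ty(\chi f)}\ll\norm f_{H^s},\qquad f\in H^s. \]
So $\chi\Pi_\ty\chi(1+\Delta)^{-s/2}$ maps $L^2$ boundedly into $L^\infty$ on a space of finite measure, and is therefore a Hilbert-Schmidt operator.

Put $A=\Pi_\ty\chi\Pi_\ty$, so that $0\le A\le1$. Then $A^2(1+\Delta)^{-s/2}$ is also Hilbert-Schmidt.
The self-adjoint operators $T^{-s}(1+\Delta)^{s/2}\Pi_{\ty,CT}$ are uniformly bounded and tend strongly to zero. Hence $\norm{A^2\Pi_{\ty,CT}}_{HS}=o(T^s)$, and the family $\mathcal E_T$ of section \ref{sect:SpecFun} satisfies
\[ \sum_{e\in\mathcal E_T}\norm{A^2e}^2\le w_\ty\norm{A^2\Pi_{\ty,CT}}_{HS}^2=o(T^{D_\ty}). \]

On the other hand, $\ip{Ae,e}=\int\chi\abs e^2$, and the spectral theorem gives $\ip{Ae,e}\le\norm e^{3/2}\norm{A^2e}^{1/2}$.
By the lower bound of Theorem \ref{thm:Weyl}, both parts of \eqref{eq:Family} and H\"older's inequality,
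\[ \cV_\ty(T)\ll\sum_{e\in\mathcal E_T}\ip{Ae,e}\ll\cV_\ty(T)^{3/4}\Bigl(\sum_{e\in\mathcal E_T}\norm{A^2e}^2\Bigr)^{1/4}=o(\cV_\ty(T)). \]
This contradiction proves Theorem \ref{thm:Main}(2).

The range of $s$ in part (3) follows from parts (1) and (2) together with \eqref{eq:Dmax}.
In that range, the difference displayed in part (3) is the cuspidal projection of $f$. It lies in $H^s$ because the projection commutes with $\Delta$.

\end{document}
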